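\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\bW{\mathbf{W}}
\newcommand\pA{\mathbf{A}}
\newcommand\pB{\mathbf{B}}
\newcommand\ocl[1]{\overline{\mathcal{O}(#1)}}
\newcommand\norm[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{Decreasing chains in countable subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ballier and Jeandel: A
countable two-dimensional SFT has no infinite decreasing chain down to
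level~$1$, so each of its aperiodic configurations lies above a minimal
aperiodic one. The proof takes a minimal subshift for which periodicity cannot
be certified locally, and removes one pattern from it. The same argument
reproves that the Cantor-Bendixson rank of a countable SFT is never $\lambda+2$
with $\lambda$ a limit ordinal.
\end{abstract}

\maketitle

\section*{Introduction}

Since Berger's work~\cite{berger} on the tiles of Wang~\cite{wang}, we know that
finitely many local rules can exclude every periodic tiling of the plane while
still allowing some tiling. In symbolic dynamics, the tilings obeying such rules
form a \emph{subshift of finite type} (SFT). When this subshift is countable and
non-empty, periodic configurations do exist. Ballier, Durand and
Jeandel~\cite{bdj} studied how the other configurations are arranged above them,
using the pre-order $\preceq$ of~\cite{durand}, which compares configurations by
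the patterns they contain.

The minimal configurations for $\preceq$ form level~$0$, those just above form
level~$1$, and so on. It is not obvious that these levels exist, because Salo and
T\"orm\"a~\cite{st} built a countable SFT with an infinite decreasing chain.
Ballier and Jeandel~\cite[Theorem~4.7]{bj} proved that \emph{in a countable SFT,
no infinite decreasing chain goes down to level~$1$}. This is the theorem we
reprove (Theorem~\ref{thm:main}).

The original proof first classifies the configurations at level~$1$. It then
follows periodic stripes of growing width along the chain, through two further
lemmas and several extractions of limits. The simplest alternative we know rests
on a later theorem of Grandjean, Hellouin de Menibus and
Vanier~\cite[Theorem~1]{ghv}: A subshift with an aperiodic configuration has one
that breaks every period $p$ within a distance $f(\norm p)$ of the origin, where
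$f$ does not depend on the subshift. By compactness, aperiodic configurations
then survive in decreasing intersections, which is the hard part of the theorem.
That result is proved by three inductions on finite sets of periods. The first
gathers the defects in a ball, the second bounds how far they have moved, and
the third arranges them in concentric balls.

We replace all of this by one argument, Theorem~\ref{thm:tame}, which has two
ingredients:
\begin{itemize}
\item Zorn's lemma gives a minimal counterexample, and Baire's theorem gives a
pattern that forces a period in it. By minimality, the configurations without
this pattern are already under control.
\item A single defect, chosen as close as possible to a line, handles the
configurations with this pattern.
\end{itemize}
No stripes are tracked, no classification is needed, and there is neither an
induction on sets of periods nor a recursively defined radius. Two elementary
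lemmas, proved in full, then translate between periods and levels.

The contribution is this proof, not the statements. Theorem~\ref{thm:tame} also
follows from \cite[Theorem~1]{ghv} by compactness. Sliding a defect along a
transversal period is an idea from \cite[Claim~5.1]{bj} and
\cite[Lemma~5]{ghv}, and applying Baire's theorem to a minimal closed
counterexample is a standard topological device. Beyond compactness and the
theorems of Zorn and Baire, we use no outside result.

\section{Basic definitions}
\label{sec:defs}

\subsection{Notations}

A \emph{configuration} is a map from $\Z^2$ to a finite alphabet $\Sigma$, and a
\emph{pattern} is a map from a finite subset of $\Z^2$ to $\Sigma$. The pattern
$\pA$ \emph{appears in $x$ at $z$} if $x(z+a)=\pA(a)$ for all $a$ in its domain.
Shifts are given by $\sigma_v(x)(a)=x(a-v)$. We use the maximum norm and write
$Q_n=[-n;n]^2\cap\Z^2$.

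A \emph{period} of $x$ is a \emph{non-zero} vector $v$ with $\sigma_v(x)=x$. We
call $x$ \emph{aperiodic} if it has no period, and \emph{bi-periodic} if it has
two independent ones, that is, if its orbit is finite.

A \emph{subshift} is a shift-invariant closed subset, possibly empty, of the
compact space $\Sigma^{\Z^2}$. It is an \emph{SFT} if it is defined by forbidding
finitely many patterns. For a subshift $\bY$, we write $\bY\setminus\pA$ for the
subshift of its configurations in which $\pA$ does not appear, and $\bY_p$ for
the subshift of those with period $p$.

\subsection{Levels}

We write $x\preceq y$ when all the patterns of $x$ appear in $y$, or
equivalently when $x$ belongs to the orbit closure $\ocl y$. We write $x\prec y$
when $x\preceq y$ and $y\not\preceq x$. The \emph{level} of $c$ is the supremum,
possibly infinite, of the integers $k$ for which there is a chain
$c\succ x_1\succ\dots\succ x_k$. Bi-periodic configurations are at level~$0$.
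An infinite chain $c_0\succ c_1\succ\cdots$ goes \emph{down to level~$1$} if every
configuration below all the $c_n$ is at level~$0$ or~$1$.

\subsection{Topology}

A pattern $\pA$ \emph{isolates} $y$ in $\bY$ if $y$ is the only configuration of
$\bY$ in which $\pA$ appears at $0$. Every configuration of $\bY$ containing
$\pA$ is then a shift of $y$, and every non-zero position at which $\pA$ appears
in $y$ is a period of $y$. By Baire's theorem, a non-empty countable subshift
has an isolated configuration.

\section{Subshifts without aperiodic configurations}
\label{sec:tame}

The subshifts of this section need not be countable or of finite type. We show
that if all their configurations have a period, then this can be checked on
windows of bounded size.

\begin{defi}
For a subshift $\bY$ and $n\in\N$, let $\bY[n]$ be the set of configurations $c$
such that, for each $z\in\Z^2$, some element of $\bY$ agrees with $c$ on $z+Q_n$.
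We call $\bY$ \emph{tame} if, for some $n$, every configuration of $\bY[n]$ has a
period of norm at most $n$.
\end{defi}

The sets $\bY[n]$ form a decreasing sequence of subshifts with intersection
$\bY$. In particular, the periods of a tame subshift can be chosen in a finite
set. The empty subshift is tame.

\begin{lemma}
\label{lem:chain}
If the intersection $\bY$ of a non-empty chain of subshifts $(\bY_i)_{i\in I}$ is
tame, then some $\bY_i$ is tame.
\end{lemma}

\begin{proof}
Fix $n$. By compactness, a pattern on $Q_n$ that is absent from $\bY$ is absent
from some $\bY_i$. There are finitely many such patterns and the $\bY_i$ form a
chain, so $\bY_i[n]=\bY[n]$ for some $i$.
\end{proof}

\begin{theorem}
\label{thm:tame}
A subshift with no aperiodic configuration is tame.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:chain} and Zorn's lemma, there is a counterexample
$\bY$ all of whose proper subshifts are tame. It is non-empty, and it is the
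union of the countably many closed sets $\bY_v$, $v\neq0$. By Baire's theorem,
one of them has non-empty interior in $\bY$. So there is a pattern $\pA$
appearing in $\bY$ such that
\begin{equation}
\label{eq:with}
\text{every configuration of $\bY$ containing $\pA$ has period $v$.}
\end{equation}
The proper subshift $\bY\setminus\pA=\bigcap_n(\bY[n]\setminus\pA)$ is tame, so
some $\bY[n]\setminus\pA$ is tame by Lemma~\ref{lem:chain}. For a large enough
$m\geq1$, the domain of $\pA$ therefore lies in $Q_m$ and
\begin{equation}
\label{eq:without}
\text{every configuration of $\bY[m]\setminus\pA$ has a period of norm at most
$m$.}
\end{equation}
Put $p=m!\,v$ and $N=m+\norm p$. Then $\norm p\geq m$, and $p$ is an integer
multiple of every non-zero vector of $Q_m$ collinear to it. We show that each
$c\in\bY[N]$ has a period of norm at most $N$. This makes $\bY$ tame, a
contradiction.

If $\pA$ does not appear in $c$, we apply~\eqref{eq:without}. Otherwise, shift
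$c$ so that $\pA$ appears at $0$. Whenever $\pA$ appears in $c$ at a position
$z$, it also appears at $z\pm p$: Apply~\eqref{eq:with} to an element of $\bY$
that agrees with $c$ on $z+Q_N$. Hence $\pA$ appears in $c$ at every point of
$\Z p$.

We claim that $p$ is a period of $c$. If it is not, call $z$ a \emph{defect} when
$c(z)\neq c(z+p)$, and choose a defect $z$ closest to the line $\R p$, that is,
one minimizing the integer $\lvert\det(p,z)\rvert$. Let $y\in\bY$ agree with $c$
on $z+Q_N$. Then $p$ is not a period of $y$, so $\pA$ does not appear in $y$,
by~\eqref{eq:with}. By~\eqref{eq:without}, $y$ has a period $q\in Q_m$. This $q$
is not collinear to $p$, since its multiple $p$ would otherwise be a period of
$y$.

The points $z\pm q$ and $z\pm q+p$ lie in $z+Q_N$, so $z+q$ and $z-q$ are defects
too. Write $z=sp+tq$ with $s,t\in\R$. The choice of $z$ gives
$|t|\leq|t\pm1|$, that is, $|t|\leq1/2$. If $k$ is an integer nearest to $s$, then
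\[
\norm{z-kp}\leq\tfrac12\norm p+\tfrac12\norm q\leq\norm p,
\qquad\text{so}\qquad kp+Q_m\subseteq z+Q_N .
\]
Thus the occurrence of $\pA$ at $kp$ in $c$ is also an occurrence in $y$. This is
impossible, and the claim follows.
\end{proof}

\begin{cor}
\label{cor:chain}
If every member of a non-empty chain of subshifts contains an aperiodic
configuration, then so does their intersection.
\end{cor}

\begin{proof}
Otherwise the intersection is tame by Theorem~\ref{thm:tame}. Some member is
then tame by Lemma~\ref{lem:chain}, and has no aperiodic configuration.
\end{proof}

\section{Decreasing chains in countable SFTs}
\label{sec:main}

From now on, $\bX$ is a countable SFT. To apply Corollary~\ref{cor:chain}, we
only need to know that the configurations of level at most~$1$ are those with a
period. Both directions are known. The first is essentially one-dimensional, see
\cite[Lemma~3.12]{st}. The second is contained in
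\cite[Theorems~4.4 and~4.5]{bj}, and the duplication of a finite perturbation
that ends our proof of it comes from \cite[Lemma~3.10]{bdj}.

\begin{lemma}
\label{lem:per}
A configuration of $\bX$ with a period has level at most~$1$.
\end{lemma}

\begin{lemma}
\label{lem:aper}
An aperiodic configuration of $\bX$ has level at least~$2$.
\end{lemma}

We first deduce the theorem, and then prove the two lemmas.

\begin{theorem}[{\cite[Theorem~4.7]{bj}}]
\label{thm:main}
In a countable SFT, every non-empty chain of configurations of level at
least~$2$ has a lower bound of level at least~$2$. In particular, no infinite
decreasing chain goes down to level~$1$.
\end{theorem}

\begin{proof}
The members $c_i$ of the chain are aperiodic by Lemma~\ref{lem:per}. By
Corollary~\ref{cor:chain}, $\bigcap_i\ocl{c_i}$ contains an aperiodic
configuration. It is below every $c_i$, and has level at least~$2$ by
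Lemma~\ref{lem:aper}. For the last assertion, note that all the terms of a chain
$c_0\succ c_1\succ\cdots$ have infinite level.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:per}]
Let $c\in\bX_p$. After a change of basis of $\Z^2$, we may assume that $p=(0,m)$
with $m\geq1$. Choose $r\geq1$ such that each forbidden pattern fits in $r$
consecutive columns. Let $G$ be the finite directed graph whose vertices are the
$p$-periodic colorings of $\{0,\dots,r-1\}\times\Z$ without forbidden patterns,
with an edge $u\to u'$ when the last $r-1$ columns of $u$ are the first $r-1$
columns of $u'$. Reading configurations from left to right identifies $\bX_p$,
homeomorphically, with the set of bi-infinite walks in $G$.

A \emph{loop} at $u$ is a walk from $u$ to its first return to $u$. Two different
loops at $u$ could be concatenated into $2^{\aleph_0}$ bi-infinite walks, so
\begin{equation}
\label{eq:loop}
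\text{there is at most one loop at each vertex of $G$.}
\end{equation}
In each direction, the walk of $c$ visits some vertex infinitely often, and is
therefore eventually periodic. So $c$ agrees with a bi-periodic configuration on
a left half-plane, and with a bi-periodic configuration on a right half-plane. A
limit of shifts of $c$ is then a shift of $c$ or of one of these two
configurations. Hence everything strictly below $c$ is at level~$0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aper}]
Let $c\in\bX$ be aperiodic. The countable subshift $\ocl c$ has an isolated
point, which must belong to the dense orbit of $c$. So some pattern isolates $c$
in $\ocl c$, and by aperiodicity it appears only once in $c$. Let $\Omega$ be the
set of limits of sequences $\sigma_{z_k}(c)$ with $\norm{z_k}\to\infty$. This is a
non-empty subshift in which that pattern does not appear, so all its elements
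are strictly below $c$. Let $y$ be isolated in $\Omega$ by a pattern $\pB$. It
suffices to show that $y$ is not at level~$0$.

Suppose it is. Every element of $\ocl y$ then contains $\pB$, and is therefore a
shift of $y$. The orbit of $y$ is thus compact and discrete, hence finite. Choose
$m\geq1$ such that $y$ is invariant under $m\Z^2$, and extend $\pB$ inside $y$ so
that its domain contains $\{0,\dots,m-1\}^2$. Every element of $\Omega$ obeys the
following rule at every $z$:
\begin{center}
if $\pB$ appears at $z$, then it appears at $z\pm(m,0)$ and at $z\pm(0,m)$.
\end{center}
So $c$ obeys it at every $z$ outside some square $Q_R$, because violations
arbitrarily far from the origin would give, in the limit, a violation in
$\Omega$. As $y\in\Omega$, the pattern $\pB$ appears in $c$ at some
$z_0\notin Q_R$. The grid $z_0+m\Z^2$ stays connected when $Q_R$ is removed, so
$\pB$ appears in $c$ at every point of $(z_0+m\Z^2)\setminus Q_R$. Therefore $c$
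differs from $y'=\sigma_{z_0}(y)$ on a finite set $F$ only, and $F\neq\emptyset$
because $c$ is aperiodic.

Take a multiple $L$ of $m$ so large that the sets $F+(iL,0)$, $i\in\Z$, are
disjoint and no translate of the domain of a forbidden pattern meets two of
them. For $I\subseteq\Z$, modify $y'$ on each $F+(iL,0)$, $i\in I$, in the way $c$
modifies it on $F$. On any translate of the domain of a forbidden pattern, the
result agrees with $y'$ or with a shift of $c$, so it belongs to $\bX$. We obtain
$2^{\aleph_0}$ different configurations of $\bX$, a contradiction.
\end{proof}

The existence of level~$2$ follows as in \cite[Theorem~4.10]{bj}.

\begin{cor}
In a countable SFT, the configurations at level~$2$ are exactly the minimal
aperiodic ones, and there is one below every aperiodic configuration.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:per} and~\ref{lem:aper}, being aperiodic means having level at
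least~$2$, which gives the first assertion. The second follows from
Theorem~\ref{thm:main} and Zorn's lemma.
\end{proof}

\section{Cantor-Bendixson ranks of countable SFTs}
\label{sec:cb}

The derivatives of a subshift form another decreasing chain to which
Section~\ref{sec:tame} applies. Let $\bY'$ be the set of non-isolated points of
$\bY$. Put $\bX^{(0)}=\bX$ and $\bX^{(\alpha+1)}=(\bX^{(\alpha)})'$, and take
intersections at limit ordinals. All these sets are subshifts, and the
\emph{rank} of the countable SFT $\bX$ is the least $\alpha$ such that
$\bX^{(\alpha)}=\emptyset$.

Ballier, Durand and Jeandel~\cite{bdj} excluded the ranks $\lambda$ and
$\lambda+1$ for $\lambda$ a limit ordinal, and Ballier and Jeandel~\cite{bj}
excluded $\lambda+2$. T\"orm\"a~\cite{torma} later showed that $\lambda+3$ occurs
for every computable limit ordinal $\lambda$. We obtain the three exclusions at
once. The only additional fact we need is one-dimensional and known
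\cite[Proposition~3.8]{st}.

\begin{lemma}
\label{lem:finite}
For every $p\neq0$, the subshift $\bX_p$ has finite rank.
\end{lemma}

\begin{proof}
We use the graph $G$ from the proof of Lemma~\ref{lem:per}. Call an edge
\emph{transient} if it lies on no closed walk. A walk uses such an edge at most
once. By~\eqref{eq:loop}, each vertex has at most one incoming and at most one
outgoing edge that is not transient. Let $\bW_k$ be the closed set of bi-infinite
walks with at most $k$ transient edges. A walk with exactly $k$ of them is
determined, within $\bW_k$, by any non-empty finite segment that contains them
all. So $\bW_k'\subseteq\bW_{k-1}$, with $\bW_{-1}=\emptyset$. Finally,
$\bX_p=\bW_k$ when $k$ is the number of edges of $G$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{bj}}]
Let $\lambda$ be a limit ordinal. No countable SFT has rank $\lambda$,
$\lambda+1$ or $\lambda+2$.
\end{theorem}

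\begin{proof}
Assume that $\bX^{(\lambda+2)}=\emptyset$. If $x\prec c$ in a subshift $\bY$, then
$x$ is a limit of shifts of $c$, all different from $x$, so $x\in\bY'$. Hence
$\bX^{(\lambda)}$ contains no chain $c\succ x_1\succ x_2$, and by
Lemma~\ref{lem:aper} it has no aperiodic configuration. By
Theorem~\ref{thm:tame} and Lemma~\ref{lem:chain}, $\bX^{(\beta)}$ is tame for some
$\beta<\lambda$, and is thus contained in a finite union of subshifts $\bX_p$.
Derivation is monotone and commutes with finite unions of closed sets, so
Lemma~\ref{lem:finite} gives $\bX^{(\beta+k)}=\emptyset$ for some $k\in\N$. The
rank of $\bX$ is at most $\beta+k<\lambda$.
\end{proof}

\section*{Conclusions and future work}

The theorem on decreasing chains and the theorem on ranks have the same cause:
The absence of aperiodic configurations from a planar subshift is always
witnessed by its patterns of some fixed size. The finite type hypothesis and
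countability serve only to translate this fact into the language of levels and
ranks.

Our argument is qualitative, and it does not give the computable function $f$
of~\cite{ghv}. It also depends on the dimension, at the point where we write
$z=sp+tq$, and a counterexample for $\Z^d$, $d\geq3$, is given in~\cite{ghv}. We
have not addressed the description of the configurations at level~$2$ asked for
in \cite[Problem~1]{bj}. Theorem~\ref{thm:tame} may be a useful starting point,
since it applies to the subshift of all configurations strictly below such a
configuration.

\end{document}
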